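\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Int}{\operatorname{Int}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[The KMS spectrum of a homeomorphism]{The KMS spectrum of a homeomorphism by a separation argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A homeomorphism $\phi$ of a compact metric space $X$ and a continuous function
$F : X \to \mathbb R$ determine a flow on $C(X)\rtimes_\phi \mathbb Z$.
Christensen and Thomsen found a criterion, in terms of Birkhoff averages, for
this flow to have a $\beta$-KMS state, and proved that for minimal $\phi$ the
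set of such $\beta$ is $\{0\}$ or $\mathbb R$. We give short proofs of both
theorems. By the Hahn--Banach theorem, a $\beta$-KMS state fails to exist
exactly when $e^{\beta F} h\circ \phi > h$ for some continuous function $h$.
The criterion follows by reading this inequality along an orbit, and the
dichotomy by raising it to a power.
\end{abstract}

\maketitle

\section{Introduction}

The first thing one wants to know about the equilibrium states of a flow on a
$C^*$-algebra is at which inverse temperatures they exist. The set of these
inverse temperatures is called the KMS spectrum. Christensen and Thomsen,
\cite{CT}, determined it for the flow $\alpha^F$ which a continuous potential
$F$ defines on the crossed product of a homeomorphism $\phi$ of a compact metric
space. They showed that $\beta$ belongs to the spectrum precisely when the
Birkhoff sums of $\beta F$ along some orbit satisfy a growth condition in both
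time directions, and that the condition can be formulated equally well with
upper or with lower limits, \cite[Theorem 6.2]{CT}. Consequently the spectrum is
$\{0\}$, a closed half-line ending at $0$, or $\mathbb R$. Their main conclusion
is that the half-lines cannot occur when $\phi$ is minimal, and hence not when
the crossed product is simple, \cite[Theorem 6.11]{CT}. The purpose of this note
is to give a simpler proof of these results in their full generality.

A $\beta$-KMS state exists if and only if there is an $e^{\beta F}$-conformal
measure, cf. Lemma \ref{kms}, and the earlier proofs work by constructing such
measures. In \cite{CT} they are limits of weighted sums over orbit segments,
whose endpoints are selected through a case analysis. For minimal $\phi$ an
inductive construction of nested open sets then produces a point which satisfies
the condition with lower limits for the opposite sign of $\beta$. Christensen
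and Vaes, \cite[Lemma 3.1]{CV}, later gave a shorter construction by
exponentially damped series, which applies to all finitely generated groups of
subexponential growth. It yields the criterion with upper limits and the four
possible spectra, but not the criterion with lower limits, on which the proof of
the minimal case rests.

Here no conformal measure is constructed. We observe instead that there is none
exactly when the inequality
\begin{equation}\label{barrier}
e^{\beta F(x)}\, h(\phi(x)) \ > \ h(x) \ , \qquad x \in X \ ,
\end{equation}
has a continuous real-valued solution $h$, cf. Lemma \ref{alternative}, and we
look at the sign of $h$. Iteration of \eqref{barrier} forces $e^{\beta F}$ to
accumulate exponentially, forwards from the points where $h \geq 0$ and
backwards from the others. This gives the criterion with lower limits at once,
cf. Theorem \ref{criterion}. When $\phi$ is minimal $h$ cannot change sign, so
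\eqref{barrier} can be raised to any non-zero real power, and this gives the
dichotomy, cf. Theorem \ref{minimal}. The two arguments are independent of each
other, and the only tools they require are the Hahn--Banach theorem and the
Riesz representation theorem. The second argument also shows for which
homeomorphisms the dichotomy holds, cf. Theorem \ref{sharp}. We do not discuss
the results of \cite{CT} on innerness and factor types.

The duality behind Lemma \ref{alternative} is a classical device. In dynamics it
is familiar from Sullivan's work on foliation cycles, \cite{Su}; see also
\cite[Lemma 3.4]{DK}. Navas and Triestino, \cite{NT}, applied the Hahn--Banach
theorem to the very operator $h \mapsto e^{F}h\circ\phi - h$, with $\phi$ a
circle diffeomorphism and $F = \log D\phi$, in their study of invariant
distributions. Splittings of the space into an expanding and a contracting part
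also appear in Kitover's description of when such an operator is surjective, cf.
\cite[Section 2]{Ki}. What we add is the use of the sign of a solution to
\eqref{barrier}, which we have not found in the literature on KMS spectra.

\section{The flows and their conformal measures}

Throughout, $\phi$ is a homeomorphism of a non-empty compact metric space $X$
and $F : X \to \mathbb R$ is continuous. The notation is that of \cite{CT}. The
Birkhoff sums of $F$ are $S_0 = 0$ and
$$
S_k \ = \ \sum_{j=0}^{k-1} F\circ \phi^j \ , \qquad
S_{-k} \ = \ -\sum_{j=1}^{k} F\circ \phi^{-j} \ , \qquad k \geq 1 \ ,
$$
so that $S_{n+1} = S_n + F\circ\phi^n = F + S_n\circ\phi$ for all
$n \in \mathbb Z$.

Write $U$ for the canonical unitary of $C(X)\rtimes_\phi\mathbb Z$, with
$UfU^* = f\circ\phi^{-1}$. The flow $\alpha^F$ fixes $C(X)$ pointwise and sends
$U$ to $Ue^{-itF}$; thus $\alpha^F_t(U^nf) = U^ne^{-itS_n}f$. The elements
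$U^nf$ are analytic and span a dense invariant $*$-subalgebra. Hence a state
$\omega$ is a $\beta$-KMS state if and only if
\begin{equation}\label{kmscond}
\omega(ab) \ = \ \omega\left(b\,\alpha^F_{i\beta}(a)\right)
\end{equation}
for all $a,b$ in this subalgebra, cf. \cite[Proposition 5.3.7]{BR}. The
\emph{KMS spectrum} $I$ consists of the $\beta \in \mathbb R$ for which such a
state exists.

A Borel probability measure $m$ on $X$ is \emph{$e^{\beta F}$-conformal} when
\begin{equation}\label{conf}
\int_X e^{\beta F} f\circ\phi \ \mathrm{d}m \ = \ \int_X f \ \mathrm{d}m \ ,
\qquad f \in C(X) \ .
\end{equation}
Replacing $f$ by $e^{\beta S_n}f\circ\phi^n$ shows that the integral of this
function is the same for $n$ and $n+1$. Therefore
\begin{equation}\label{confn}
\int_X e^{\beta S_n} f\circ\phi^n \ \mathrm{d}m \ = \ \int_X f \ \mathrm{d}m \ ,
\qquad f \in C(X), \ n \in \mathbb Z \ .
\end{equation}
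The next lemma is standard, cf. \cite[Lemmas 3.1 and 3.2]{CT}. We include the
usual proof.

\begin{lemma}\label{kms}
$\beta \in I$ if and only if there is an $e^{\beta F}$-conformal measure.
\end{lemma}

\begin{proof}
With $a = U$ and $b = (f\circ\phi)U^*$ the condition \eqref{kmscond} reads
$\omega(f) = \omega(e^{\beta F}f\circ\phi)$. So the restriction of a $\beta$-KMS
state to $C(X)$ is given by a conformal measure.

Conversely, let $m$ be conformal and put $\omega = \int_X E(\cdot)\,\mathrm{d}m$,
where $E$ is the canonical conditional expectation onto $C(X)$. For $a = U^nf$
and $b = gU^{-k}$ both sides of \eqref{kmscond} vanish unless $k=n$. When $k=n$
they are $\int_X (fg)\circ\phi^{-n}\,\mathrm{d}m$ and
$\int_X e^{\beta S_n}fg\,\mathrm{d}m$, which agree by \eqref{confn}.
\end{proof}

\section{Existence of $e^{\beta F}$-conformal measures}

\begin{defn}
A \emph{$\beta$-barrier} is a continuous function $h : X \to \mathbb R$ such
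that $e^{\beta F}h\circ\phi > h$ at every point of $X$.
\end{defn}

\begin{lemma}\label{alternative}
There is an $e^{\beta F}$-conformal measure if and only if there is no
$\beta$-barrier.
\end{lemma}

\begin{proof}
In the real Banach space $C(X,\mathbb R)$, let $V$ be the subspace of functions
of the form $e^{\beta F}h\circ\phi - h$, and let $P$ be the open convex set of
strictly positive functions. A $\beta$-barrier exists exactly when $V$ meets
$P$. A conformal measure vanishes on $V$ and is strictly positive on $P$, so if
there is one then $V\cap P = \emptyset$.

If $V \cap P = \emptyset$, the Hahn--Banach separation theorem gives a
continuous linear functional $L$ with $L(v) < L(p)$ for all $v\in V$ and
$p \in P$. Being bounded above on the subspace $V$, it vanishes there. Hence
$L>0$ on $P$, and by continuity $L$ is a positive functional. By the Riesz
representation theorem $L/L(1)$ is a probability measure, and it satisfies
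\eqref{conf}.
\end{proof}

\begin{thm}[Christensen--Thomsen]\label{criterion}
For every $\beta \in \mathbb R$ the following are equivalent:
\begin{itemize}
\item[1)] There is an $e^{\beta F}$-conformal measure.
\item[2)] Some $x \in X$ satisfies
$$
\limsup_{k\to\infty} \frac{\beta S_k(x)}{k} \ \leq \ 0
\quad \text{and} \quad
\limsup_{k\to\infty} \frac{\beta S_{-k}(x)}{k} \ \leq \ 0 \ .
$$
\item[3)] Some $x \in X$ satisfies
$$
\liminf_{k\to\infty} \frac{\beta S_k(x)}{k} \ \leq \ 0
\quad \text{and} \quad
\liminf_{k\to\infty} \frac{\beta S_{-k}(x)}{k} \ \leq \ 0 \ .
$$
\end{itemize}
\end{thm}

\begin{proof}
$1) \Rightarrow 2)$: Let $m$ be conformal. By \eqref{confn} each $e^{\beta S_n}$
has integral $1$, so $\sum_{n \in \mathbb Z}(1+n^2)^{-1}e^{\beta S_n}$ is
$m$-integrable. At $m$-almost every $x$ its sum is therefore a finite number
$C(x)$, and then $\beta S_n(x) \leq \log\left(C(x)(1+n^2)\right)$ for all
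$n \in \mathbb Z$.

$2) \Rightarrow 3)$ is trivial.

$3) \Rightarrow 1)$: Suppose that 1) fails. By Lemma \ref{alternative} there is
a $\beta$-barrier $h$, which we scale so that $|h| \leq 1$. By compactness
$e^{\beta F}h\circ\phi - h \geq \delta$ for some $\delta > 0$. Take any
$x \in X$ and put $a_n = e^{\beta S_n(x)}h(\phi^n(x))$. Evaluating the last
inequality at $\phi^n(x)$ and multiplying by $e^{\beta S_n(x)}$ we get
$$
a_{n+1} - a_n \ \geq \ \delta e^{\beta S_n(x)} \ \geq \ \delta |a_n| \ ,
\qquad n \in \mathbb Z \ .
$$
In particular $a_n$ is strictly increasing. If $a_0 \geq 0$, then $a_1>0$ and
$a_{k+1} \geq (1+\delta)a_k$ for $k \geq 1$, so
$$
e^{\beta S_k(x)} \ \geq \ a_k \ \geq \ (1+\delta)^{k-1}a_1 \ .
$$
If $a_0 < 0$, then $|a_{-k-1}| - |a_{-k}| \geq \delta|a_{-k-1}| \geq
\delta|a_{-k}|$ for $k \geq 0$, so
$$
e^{\beta S_{-k}(x)} \ \geq \ |a_{-k}| \ \geq \ (1+\delta)^{k}|a_0| \ .
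$$
In either case one of the lower limits in 3) is at least $\log(1+\delta)>0$.
Since $x$ was arbitrary, 3) fails.
\end{proof}

The first implication uses the same identity as in \cite{CT} and \cite{CV}, but
summing it over $n$ removes the need to pass to an ergodic measure. The next two
consequences are Corollary 6.5 and Theorem 6.8 in \cite{CT}.

\begin{cor}\label{four}
$I$ is one of the sets $\{0\}$, $[0,\infty)$, $(-\infty,0]$ and $\mathbb R$.
\end{cor}

\begin{proof}
Condition 2) holds for $\beta=0$ and depends only on the sign of $\beta$.
\end{proof}

\begin{cor}\label{unique}
If $\phi$ has only one invariant Borel probability measure $\mu$, then
$I = \mathbb R$ when $\int_X F\,\mathrm{d}\mu = 0$, and $I = \{0\}$ otherwise.
\end{cor}

\begin{proof}
For a uniquely ergodic map the Birkhoff averages of a continuous function
converge at every point to its integral, \cite[Theorem 6.19]{W}. Applied to
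$\phi$ and $\phi^{-1}$ this gives
$S_{\pm k}(x)/k \to \pm\int_X F\,\mathrm{d}\mu$ for all $x$. So condition 2)
says that $\beta\int_X F\,\mathrm{d}\mu = 0$.
\end{proof}

We come to the main theorem. Its proof does not use Theorem \ref{criterion}.
Recall that $\phi$ is minimal when $\emptyset$ and $X$ are the only closed sets
$Y$ with $\phi(Y) = Y$. They are then also the only closed sets $A$ with
$\phi(A)\subseteq A$, since a non-empty set of this kind contains the non-empty
closed invariant set $\bigcap_{n \geq 0}\phi^n(A)$.

\begin{thm}[Christensen--Thomsen]\label{minimal}
If $\phi$ is minimal, and in particular if $C(X)\rtimes_\phi\mathbb Z$ is
simple, then $I = \{0\}$ or $I = \mathbb R$.
\end{thm}

\begin{proof}
Simplicity implies minimality, because restriction to a non-empty proper closed
invariant set $Y$ gives a unital $*$-homomorphism onto
$C(Y)\rtimes_\phi\mathbb Z$ with non-zero kernel.

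By Lemmas \ref{kms} and \ref{alternative}, $\beta \notin I$ if and only if there
is a $\beta$-barrier. There is no $0$-barrier, since $h\circ\phi > h$ fails where
$h$ is maximal. Thus $0 \in I$. Assume that $I \neq \mathbb R$, and let $h$ be a
$\beta$-barrier for some $\beta \neq 0$. The closed set $A = \{h \geq 0\}$
satisfies
\begin{equation}\label{trap}
\phi(A) \ \subseteq \ \{h>0\} \ \subseteq \ A \ ,
\end{equation}
so it is $\emptyset$ or $X$. Accordingly $h<0$ everywhere, or $h > 0$ on
$\phi(X) = X$.

Let $s \neq 0$. The function $\psi(t) = \sgn(st)|t|^s$ is continuous and
strictly increasing on each of $(-\infty,0)$ and $(0,\infty)$, and
$\psi(ct) = c^s\psi(t)$ for $c>0$. The two sides of $e^{\beta F}h\circ\phi > h$
lie in the same one of these half-lines, so applying $\psi$ gives
$$
e^{s\beta F}\,(\psi\circ h)\circ\phi \ > \ \psi\circ h \ .
$$
Hence $s\beta \notin I$ for all $s \neq 0$, and $I = \{0\}$.
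\end{proof}

The sign of the barrier also tells which of the two cases occurs.

\begin{cor}\label{which}
For minimal $\phi$ we have $I = \mathbb R$ if and only if
$\int_X F\,\mathrm{d}\nu = 0$ for some $\phi$-invariant Borel probability
measure $\nu$.
\end{cor}

\begin{proof}
If $I = \{0\}$, there is a $1$-barrier $h$, and it has constant sign by the
preceding proof. Then $F + \log|h|\circ\phi - \log|h|$ is strictly positive or
strictly negative. Its integral with respect to an invariant $\nu$ is
$\int_X F\,\mathrm{d}\nu$, which is therefore non-zero.

If $I = \mathbb R$ we argue as in \cite[Proposition 6.7]{CT}. Take $x$ as in 2)
of Theorem \ref{criterion} with $\beta = 1$. Weak* limit points of
$\frac1k\sum_{j=0}^{k-1}\delta_{\phi^j(x)}$ and
$\frac1k\sum_{j=1}^{k}\delta_{\phi^{-j}(x)}$ are invariant probability measures
for which the integral of $F$ is $\leq 0$ and $\geq 0$, respectively. A suitable
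convex combination gives $F$ the integral $0$.
\end{proof}

\section{Variations with $\phi$}

Minimality entered the proof of Theorem \ref{minimal} only through
\eqref{trap}. This leads to an exact description of the homeomorphisms for which
the conclusion holds.

\begin{thm}\label{sharp}
The following are equivalent:
\begin{itemize}
\item[1)] For every continuous $F : X \to \mathbb R$ the KMS spectrum of
$\alpha^F$ is $\{0\}$ or $\mathbb R$.
\item[2)] Every closed set $A\subseteq X$ with $\phi(A) \subseteq \Int A$
satisfies $\phi(A) = A$.
\end{itemize}
\end{thm}

\begin{proof}
$2) \Rightarrow 1)$: Let $h$ be a $\beta$-barrier and $A = \{h \geq 0\}$. Since
$\{h>0\}$ is open, 2) turns both inclusions in \eqref{trap} into equalities. So
$h$ has no zeros, and $h(x)$ and $h(\phi(x))$ have the same sign for every $x$.
This is all that is needed in the last paragraph of the proof of Theorem
\ref{minimal}.

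$1) \Rightarrow 2)$: Suppose that $A$ is closed, $\phi(A)\subseteq \Int A$ and
$x \in A \setminus \phi(A)$. Choose a continuous $F$ which is $-1$ on $\phi(A)$
and $1$ on $X \setminus \Int A$. Then $S_k(y)/k \to -1$ when $y \in A$, while
$S_{-k}(y) = -k$ for all $k \geq 1$ when $y \notin \phi(A)$. Every point $y$ is
of at least one of these two kinds, so $-1 \notin I$ by Theorem \ref{criterion}.
The point $x$ is of both kinds, so $1 \in I$. Hence $I = [0,\infty)$ by
Corollary \ref{four}.
\end{proof}

\begin{remark}
In Conley's theory condition 2) is one of the characterizations of chain
recurrence, cf. \cite{Ak,Co}. It fails for $\phi(x) = x^2$ on $[0,1]$, the
example used in \cite{CT}, as one sees with $A = [0,\frac12]$. For this map the
potential $F$ of the last proof has spectrum $[0,\infty)$, and $-F$, $0$ and $1$
have spectra $(-\infty,0]$, $\mathbb R$ and $\{0\}$, respectively. Thus every
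set in Corollary \ref{four} is realized.
\end{remark}

\end{document}
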